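# ARBITRARILY WEAK DISORDER SPLITS THE TRANSITION BETWEEN COMPETING ORDERS IN TWO DIMENSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of phase competition in transition-metal oxides have suggested two kinds of phase diagram. For weak disorder the ordered phases meet, while for strong disorder they are separated by a region without long-range order, even at T=0. For a class of square-lattice models with Ising, XY or Heisenberg order parameters, we prove that an intermediate phase of positive width exists at low temperature for *every* nonzero disorder strength. With nearest-neighbor stiffness, both orders decay exponentially in this phase. With diagonal stiffness added, both are long-ranged (at T=0 if they are continuous). In the first case, a magnetic field of order J exp[−c(J/W)^{4/3}], where W is the disorder strength, turns the associated resistor network from an insulator into a metal. For nearest-neighbor Ising orders that repel strongly enough, a direct first-order transition is excluded at every positive temperature. The main step is a proof that the ground state of the square-lattice random-field Ising model has a strictly positive percolation threshold at every disorder strength.

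## 1. INTRODUCTION

Dagotto, Burgy and Moreo [1], reviewing the simulations of Ref. [2], proposed a general description of two ordered phases that compete in the presence of quenched disorder. Weak disorder lowers the ordering temperatures but leaves a phase diagram of bicritical shape. Beyond a threshold strength, a window without long-range order opens at T=0. Ordered clusters with random orientations then respond strongly to small fields, which would explain colossal magnetoresistance (CMR). The evidence was numerical, and the picture was expected to hold for any pair of competing phases.

Existing theorems do not decide whether the window opens. Following Imry and Ma [3], Aizenman and Wehr [4] proved that in two dimensions the volume fractions of the two phases cannot jump, as the authors of Ref. [2] knew. For the random-field Ising model (RFIM), which was applied to manganites by Moreo et al. [5], correlations are now known to decay exponentially at every disorder strength [6,7]. These results concern the variable that records which phase occupies a site. The order parameters themselves live on the *domains* of that variable, and their long-range order depends on how the domains are connected.

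This connectivity has been disputed. Seppälä and Alava [8] and Környei and Iglói [9] reported that the percolation threshold of RFIM domains falls to zero when the disorder is below about 1.65J. That would support a threshold for the window. Stevenson and Weigel [10] found such a transition very unlikely, again numerically. For an Ashkin–Teller model of two competing orders, Meese, Vojta and Fernandes [11] argued from Imry–Ma estimates and simulations that all order is lost at the symmetric point. Bender and Vojta [12] recently found two orders coexisting on interpenetrating domains in three dimensions, and argued that planar topology forbids this in two. The closest theorem known to us is Higuchi's [13], which gives a positive percolation threshold for the *clean* Ising model above its critical temperature.

Here it is shown that the threshold disorder is zero. Section 2 defines the models and states the results. Section 3 solves the percolation problem, and Sections 4–6 derive the phase diagram and the magnetoresistance. Implications for cuprates are discussed at the end.

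## 2. A MODEL OF PHASE COMPETITION AND ITS PHASE DIAGRAM

Each site x of an L×L periodic square lattice belongs to phase 1 (τ_x=+1) or to phase 2 (τ_x=−1). A site in phase a carries a unit vector s_x∈ℝ^{n_a}, with the uniform a priori probability measure. The local order parameter φ^a_x equals s_x if x is in phase a, and is zero otherwise. The Hamiltonian is

$$
\mathcal H=-J\sum_{\langle xy\rangle}\tau_x\tau_y-\sum_x(g+W\eta_x)\tau_x+\sum_{a=1,2}\ \sum_{\{x,y\}\text{ in phase }a}\rho^a_{xy}\,(1-s_x\cdot s_y)-H\sum_x e\cdot\varphi^1_x . \tag{1}
$$

The η_x are independent standard Gaussians, J and W are positive, e is a unit vector, and 0≤H≤J. The stiffness ρ^a_{xy} equals ρ_a>0 for nearest neighbors, ρ′_a≥0 for diagonal neighbors, and zero otherwise.

Without disorder and field, the ground state jumps from one order to the other at g=0. As in Ref. [1], the randomness is placed in the coupling that drives this transition, and it respects the symmetries of both order parameters.

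For n_1=n_2=1, ρ_1=ρ_2 and ρ′_a=0, the spins s and sτ form the Ashkin–Teller model of Ref. [11]. If also ρ_a=2J, they form an Ising bilayer with random interlayer exchange g+Wη_x, in which ferromagnetism competes with A-type antiferromagnetism.

We write β=1/T, ⟨·⟩ for thermal averages and 𝔼 for disorder averages. The probability ℙ includes both kinds of randomness. The state at T=0 is the limit T↓0 at fixed L. A *domain* is a nearest-neighbor cluster of constant τ. At H=0, phase a is called *ordered* if

$$
\liminf_{L\to\infty}\ \mathbb E\Big\langle\big|L^{-2}\sum_x\varphi^a_x\big|^2\Big\rangle>0 .
$$

In view of the Mermin–Wagner theorem, we say that phase a is *able to order* if T=0 or n_a=1.

**Theorem 1 (intermediate phase).** *Fix the stiffnesses, the n_a, and any J,W>0. There are δ,c,C>0 with the following properties.*

*(a) Let ρ′_1=ρ′_2=0 and |g|,H,T≤δ. Then, uniformly in L,*

$$
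\mathbb P(x,y\text{ lie in the same domain})\le Ce^{-c|x-y|}.
$$

*In particular, at H=0 we have 𝔼|⟨φ^a_x·φ^a_y⟩|≤Ce^{−c|x−y|} for a=1,2, and neither phase is ordered.*

*(b) Let ρ′_1,ρ′_2>0, H=0 and |g|,T≤δ. Then each phase that is able to order is ordered.*

To describe transport when n_1=1, give a nearest-neighbor bond unit conductance if both its ends are in phase 1 with equal spins, and zero conductance otherwise. This is the rule used for ordered regions in Ref. [2], applied here to an equilibrium configuration. Let G_N be the left–right conductance of an N×N square, with L≥3N.

**Theorem 2 (colossal response).** *There are absolute constants c_0,w_0>0 with the following property. Let W≤w_0J and put*

$$
h_0=J\exp[-c_0(J/W)^{4/3}].
$$

*Then there is T_0>0, independent of g and H, such that for T≤T_0:*

*(a) At H=0 and g≥h_0, phase 1 is ordered if it is able to order, and phase 2 is not ordered. The roles are reversed for g≤−h_0.*

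*(b) If n_1=1, |g|≤h_0 and 4h_0≤H≤J, then 𝔼⟨e·φ^1_x⟩≥0.9 for large L, and ℙ(G_N≥1/5)→1 as N→∞.*

In the window of Theorem 1(a), G_N=0 except with probability exponentially small in N. A field 4h_0 therefore takes this insulator to a metal with at least a fifth of the clean conductance.

For T>0, let m_1=lim_{H↓0} limsup_L 𝔼⟨e·φ^1_x⟩, and define m_2 in the same way with a field acting on φ². Both would be positive on a first-order line between the two orders. Both would also be positive in a phase where the orders coexist.

**Theorem 3 (all temperatures).** *Let n_1=n_2=1, ρ′_1=ρ′_2=0 and J≥(ρ_1+ρ_2)/4. For all W>0, T>0 and g, we have m_1m_2=0. If ρ_1=ρ_2, then m_1=0 for g≤0 and m_2=0 for g≥0.*

This covers the bilayer and the Ashkin–Teller model with nonnegative four-spin coupling. For Gaussian disorder, it proves the absence of order expected in Ref. [11].

## 3. DOMAINS IN THE RANDOM-FIELD GROUND STATE

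Distances are measured in the maximum norm, and Λ_r(x) is the square of radius r centered at x, with Λ_r=Λ_r(0). The RFIM energy is

$$
E_h(\tau)=-J\sum_{\langle xy\rangle}\tau_x\tau_y-\sum_x(h+W\eta_x)\tau_x .
$$

In this section h=0, and constants may depend on W/J. Finite-volume ground states are almost surely unique, and they increase with η and with the boundary spins. Call x *r-stable* if the ground states in Λ_r(x) with plus and minus boundary conditions agree at x. Three published results will be used.

**(1)** *Exponential decay* [6,7]. A site fails to be r-stable with probability at most Ce^{−cr}.

**(2)** *Crossing probabilities* [14]. There is an increasing homeomorphism ψ of [0,1] with the following property. Consider a positively associated bond percolation on ℤ² that is invariant under the lattice symmetries. If a 2n×6n rectangle is crossed the short way with probability u, then it is crossed the long way with probability at least ψ(u).

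**(3)** *The OSSS inequality* [15]. Let F be a {0,1}-valued function of finitely many independent variables. Suppose a randomized algorithm computes F and reads variable i with probability r_i. Then Var F≤Σ_i r_i Inf_i(F), where Inf_i(F) is the probability that resampling variable i changes F.

By (1), there is almost surely exactly one configuration σ=σ(η) on ℤ² whose energy cannot be lowered by a finite change. Its law is invariant under the lattice symmetries and under σ→−σ. It is positively associated by Harris' inequality, since σ increases with η.

**Proposition.** *Let q(ℓ) be the probability that Λ_{2ℓ} contains a nearest-neighbor path of constant σ with diameter at least ℓ. For every W>0, liminf_{ℓ→∞} q(ℓ)=0.*

The proof uses the enhancement idea of Aizenman and Grimmett [16], with extra sites at face centers as in Ref. [17]. The obstacle is that one random field can reverse a whole avalanche of spins, so the usual local modification does not apply. In a box of side N, avalanches have O(log N) sites, and modifying that many sites costs a power of N. We show that modifying O(√log N) sites is enough.

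### An auxiliary crossing problem

Let u_n be the probability that plus spins cross a 2n×6n rectangle the short way. A path of diameter at least 4n in Λ_{8n} joins Λ_n(y) to the boundary of Λ_{3n}(y) for one of boundedly many y∈nℤ². It therefore crosses one of the four rectangles forming that annulus. Hence q(4n)≤Cu_n.

Suppose, for a contradiction, that liminf u_n>0. Apply (2) to the bonds with two plus ends. By positive association and symmetry, there is c>0 such that for all large n and for either sign:

> (R) With probability at least c, spins of that sign cross Λ_n in a prescribed direction. With probability at least c, they form a circuit around the annulus n≤|x|≤3n.

Take Q=Λ_{N+3}. Add a site at the center of each face, and join it to the four corners of that face. The lattice sites of Λ_N will be called *spin sites*, and they are open when σ=+1. All other sites, namely the face centers and a frame of width three, will be called *coins*. Each coin is open independently with probability p∈[1/3,2/3]. All estimates below are uniform in p.

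Let ω be the resulting configuration, and let F(ω) be the indicator of an open left–right crossing of Q. Since the graph is a triangulation, F=0 exactly when there is a closed top–bottom crossing. A site is *pivotal* if reversing it changes F. Russo's formula gives

$$
\Pi:=\sum_{z\text{ coin}}\mathbb P(z\text{ is pivotal})=\frac{d}{dp}\,\mathbb P(F=1). \tag{2}
$$

A crossing of Λ_N extends across the frame if six specified coins have the right state. Thus (R) implies

$$
\operatorname{Var}F\ge c. \tag{3}
$$

We will show that Π→∞ uniformly in p, which contradicts Eq. (2). Four lemmas are needed. Write ω^S for ω with the sites of S reversed.

**Lemma 1.** *For every fixed set S and every event 𝓔, ℙ(ω^S∈𝓔)≤C^{|S|}ℙ(ω∈𝓔).*

*Proof.* Let σ′ be σ with the spin sites of S reversed. Let S̄ consist of these spin sites and their neighbors in ℤ². Resample the fields on S̄, calling the new field η′, and resample the coins of S.

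Given the original variables, the following happens with probability at least c^{|S|}: the coins of S are all reversed, and Wη′_xσ′_x>4J for every x∈S̄. On this event σ′ is the ground state for η′. Indeed, a competitor that differs from σ′ on S̄ is improved by resetting those spins. A finite change supported off S̄ costs the same energy as it did for (σ,η), because it involves no neighbor of a reversed spin.

The resampled configuration has the law of ω, and on this event it equals ω^S. ∎

**Lemma 2.** *Let D_x be the set of spins of σ that change when η_x is resampled. Almost surely D_x is either empty, or connected and contains x. Moreover, ℙ(|D_x|>k)≤Ce^{−ck}.*

*Proof.* A site of D_x outside Λ_r(x) cannot be r-stable. Tile ℤ² by squares of side r, and mark the tiles that contain a site that is not r-stable. A tile is marked with probability at most Cr²e^{−cr}. The marks have a range of dependence that is bounded in units of tiles. All but at most nine of the tiles meeting D_x are marked.

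Fix r large. Counting connected sets of tiles shows that all components of D_x are finite, and that the size of the component containing x has an exponential tail.

Now consider a component that does not contain x. Reversing it changes the energies of the two ground states by opposite amounts. Both amounts are nonnegative, so both vanish. For Gaussian fields this has probability zero. ∎

The next lemma is the length–width inequality of Moore and Shannon [18].

**Lemma 3.** *Suppose that ω≤ω′ differ on a set D, with F(ω)=0 and F(ω′)=1. Then there is S⊂D with |S|≤√|D| such that F(ω^S)=1 or F(ω′^S)=0.*

*Proof.* Let λ be the least number of sites of D on an ω′-open crossing. If λ≤√|D|, open the sites of D on such a crossing.

Otherwise, for z∈D, let d(z) be the least number of sites of D on an ω′-open path from the left side to z, counting z. Along the successive sites of D on any ω′-open crossing, d starts at 1, increases by at most 1 at each step, and ends at a value at least λ. So each of the disjoint sets {d=j}, 1≤j≤λ, meets every such crossing. One of these sets has at most |D|/λ<√|D| sites. Close it. ∎

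**Lemma 4.** *If a spin site v is pivotal, then some face center in Λ_2(v) can be made pivotal by changing sites in Λ_2(v) only.*

*Proof.* Let π be a shortest open left–right crossing when v is open. Let π′ be a shortest closed top–bottom crossing when v is closed. The two paths meet only at v, and neither has a chord. The following two moves apply to π, and also to π′ with open and closed exchanged.

*Sliding.* Let u∈π be pivotal and not on the boundary of Q. Open u and close its neighbors off π. Every open crossing now passes through u and through both neighbors of u on π. These two neighbors are therefore pivotal.

*Cutting a corner.* Let u∈π be a pivotal lattice site whose neighbors on π are lattice sites at a right angle. Close u. The center of the face containing the three sites is then pivotal.

These moves prove the lemma if either path contains a face center within two steps of v, or turns at v or at one of its two neighbors on that path. Otherwise both paths run straight for two steps on each side of v. Choose coordinates in which v=(0,0), π runs along the first axis, and π′ runs along the second.

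Put f=(½,½). The sites f, (½,−½) and (1,1) lie on neither path, because there are no chords. For the same reason (3/2,½) is not on π. It is not on π′ either, since three of its four neighbors are off π′. Reroute the paths as follows:

- π passes through (0,0), f, (1,1), (3/2,½), (2,0).
- π′ passes through (0,1), f, (1,0), (½,−½), (0,−1).

The new paths meet only at f. Opening the first and closing the second makes f pivotal. ∎

### An upper bound on the influences

Let R=⌈A log N⌉. Choose A so large that both ℙ(|D_x|>R) and the probability that a site is not R-stable are at most N^{−10}.

The configurations before and after resampling η_x are ordered and have the same law. Suppose that they give different values of F and that |D_x|≤R. By Lemma 2, D_x⊂Λ_R(x). By Lemma 3, the value of F for one of the two configurations changes when at most √R spin sites are reversed. Reversing these sites one at a time, we reach a configuration with a pivotal spin site.

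Lemma 4 then produces a pivotal coin z∈Λ_{R+2}(x). Altogether we have reversed a set S⊂Λ_{R+2}(x) of at most √R+41 sites. There are at most (CR²)^{√R+41} such sets. A union bound and Lemma 1 give

$$
\operatorname{Inf}_{\eta_x}(F)\le N^{-10}+e^{C\sqrt R\log R}\sum_{z\text{ coin in }\Lambda_{R+2}(x)}\mathbb P(z\text{ is pivotal}).
$$

The factor e^{C√R log R} is N^{o(1)}. The influence of a coin is at most its probability of being pivotal.

Now replace each σ_y by σ̃_y, the value at y of the ground state in Λ_R(y) with plus boundary conditions. The resulting crossing indicator F̃ depends on O(N²) independent variables, and ℙ(F̃≠F)≤CN^{−8}. Summing the influences and using Eq. (3), we obtain

$$
\operatorname{Var}\tilde F\ge c,\qquad \sum_i\operatorname{Inf}_i(\tilde F)\le N^{o(1)}\,\Pi+CN^{-6}. \tag{4}
$$

### A lower bound on the influences

We use the standard exploration from a random line. Choose an integer j uniformly in [−N,N]. Examine the sites of column j, and then every neighbor of a site found to be joined to that column by an open path. To examine a spin site, read the fields within distance R of it. This algorithm computes F̃.

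Consider a variable located at z. The column lies within distance √N of z with probability O(N^{−1/2}). If it does not, the variable is read only when an open path joins Λ_{R+1}(z) to distance √N from z.

To bound the probability of such a path, round z to a lattice site. Consider the annuli r≤|y−z|≤3r, where r=4^k lies between N^{1/4} and √N/4. Discard those for which one of the four lines bounding Λ_N is at a distance between r/2 and 4r from z. Only boundedly many are discarded. Each remaining annulus either lies in Λ_N, or meets Λ_N in a U-shaped or L-shaped region.

By (R), such an annulus contains a minus circuit of σ̃ with probability at least c/2 when N is large. If the annulus lies in Λ_N, this circuit blocks the open path. In the other two cases, the circuit contains an arc in Λ_N joining the two ends of the U or L. Closing three coins at each end extends the arc to the boundary of Q, and again the open path is blocked.

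Each annulus therefore blocks with probability at least 3^{−6}c/2. These events are independent, because the annuli are more than 2R apart. There are at least c log N of them. Hence there is α>0 such that every variable is read with probability at most N^{−α}.

The OSSS inequality and Eq. (4) now give Π≥N^{α−o(1)}. Integrating Eq. (2) over p∈[1/3,2/3] yields a contradiction for large N. Thus liminf u_n=0, and the Proposition follows. ∎

## 4. STATES IN THE REGION OF PHASE COMPETITION

We return to the Hamiltonian of Eq. (1). Integrating out the order parameters gives τ the weight

$$
e^{-\beta E_h(\tau)}\,Z_1(\{\tau=+1\})\,Z_2(\{\tau=-1\}),\qquad h=g+H/2 .
$$

Here Z_a(A) is the partition function of the spins on A with the nonnegative energy Σρ^a_{xy}(1−s_x·s_y). For a=1 this energy also includes HΣ(1−e·s_x). The factors Z_a are nonlocal, but their cost per site is small at low temperature.

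**Lemma 5.** *For every γ>0 there is C_γ, independent of A, L, β and H, such that for x∉A*

$$
C_\gamma^{-1}e^{-\beta\gamma}\le Z_a(A\cup\{x\})/Z_a(A)\le 1 .
$$

*Proof.* The upper bound holds because the added energy is nonnegative. For the lower bound, choose a spherical cap around e (any fixed unit vector if a=2). Take it so small that the added energy is at most γ when s_x and its neighbors in A all lie in the cap. It suffices to bound from below the probability, in the system on A, that up to eight given spins lie in the cap.

Let u be a unit vector with u·e≥0. Let Φ_u be the fold that reflects the hemisphere s·u<0 onto the opposite one. Given all the folded spins, the signs of s_y·u form an Ising ferromagnet in nonnegative fields, as in Wolff's embedding [19]. By the FKG inequality, the given spins all have positive sign with conditional probability at least 2^{−8}. So for any closed subset Y of the sphere,

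$$
\operatorname{Prob}(\text{all lie in }\Phi_u(Y))\ge2^{-8}\operatorname{Prob}(\text{all lie in }Y).
$$

It remains to see that finitely many folds map the whole sphere into the cap. For n_a=1, take u=e. Otherwise complete e to an orthonormal basis. In each plane (e,e_j) in turn, fold the polar angle into [0,π], then into [0,π/2], then into [0,π/4], and so on. Each of these folds has u·e≥0. They make the j-th component as small as desired and make s·e nonnegative, without changing the remaining components. ∎

We next coarse-grain. For x∈ℓℤ², define the *block* B_x=Λ_{2ℓ}(x) and its enlargement B_x^+=Λ_{4ℓ}(x). We take L large and only use blocks centered in a square of side at most L/2, so periodicity plays no role.

Call τ *κ-optimal* in B^+ if no change inside B^+ lowers E_h by more than κ. Given η and the values of τ outside B^+, Lemma 5 shows that τ fails to be κ-optimal with probability at most

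$$
(2C_\gamma e^{\beta\gamma})^{|B^+|}e^{-\beta\kappa}. \tag{5}
$$

With γ=κ/(2|B^+|), this tends to zero as T→0, uniformly in η, g, H and L.

For an Ising phase we also introduce, given τ, the usual Fortuin–Kasteleyn bonds, with a ghost spin representing H. A bond of strength ρ>0 is closed with conditional probability at most 2e^{−2βρ}, whatever the states of the other bonds. At T=0, for any n_a, we declare all bonds of positive stiffness open. If H=0 and phase a is able to order, then 𝔼⟨φ^a_x·φ^a_y⟩ is the probability that x and y are in phase a and joined by open bonds.

**Lemma 6.** *Fix ℓ, κ, ε>0, a set I of values of h, and a property 𝒫 of τ on a block. Suppose there is an event 𝒢 of probability at least 1−ε, depending only on η in B^+, on which every κ-optimal τ has property 𝒫 for all h∈I. Call a block good if 𝒫 holds there and no bond between its sites is closed. Then, for all sufficiently small T and all h∈I, any k given blocks are all bad with probability at most (3ε)^{k/100}.*

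*Proof.* At least k/100 of the blocks have centers that are congruent modulo 10ℓ. Their enlargements are disjoint and nonadjacent. In a bad block, either 𝒢 fails, or τ is not κ-optimal, or a bond is closed. Assign one of these three reasons to each selected block.

The events 𝒢 are independent. For small T, Eq. (5) bounds the second reason by ε, conditionally on η and on τ elsewhere. The bond estimate bounds the third by ε, conditionally on η, τ and the other bonds. So each assignment costs a factor ε per selected block. Summing over assignments proves the claim. ∎

Fix ε≤1/60 to be a sufficiently small absolute constant. Standard Peierls counting then gives three facts.

**(P1)** A given block starts a chain of k bad blocks, diagonal steps allowed, with probability at most 2^{−k}.

**(P2)** Any two blocks of a square array are joined by a nearest-neighbor chain of good blocks with probability at least 1/2.

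**(P3)** An array with m rows and m or m+1 columns has at least m/2 disjoint good left–right chains, with probability tending to one as m→∞. Indeed, by Menger's theorem and planar duality, failure requires a top–bottom chain of k≥m blocks, diagonal steps allowed, of which at least half are bad.

*Proof of Theorem 1.* Let 𝒫 be the absence in B of a nearest-neighbor path of constant τ with diameter at least ℓ. By the Proposition and exponential decay, we can choose ℓ so that the following holds with probability at least 1−ε/2: the h=0 ground states in B^+ agree on B for all boundary conditions, and they have property 𝒫.

There are finitely many boundary conditions, and almost surely each has a unique ground state. We can therefore choose κ>0 so that, with probability at least 1−ε/2, all these ground states have an energy gap larger than 2κ. Let 𝒢 be the intersection of the two events.

If |h|≤κ/(2|B^+|), energy differences for E_h and E_0 in B^+ differ by at most κ. On 𝒢, a κ-optimal τ is then an h=0 ground state in B^+, and so has property 𝒫. Thus Lemma 6 applies for |g|,H,T≤δ, with some δ>0.

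(a) Consider a path inside a domain, with diameter at least 2ℓ. For each site of the path, the block with the nearest center is bad. Fact (P1) gives the exponential bound. At H=0, given τ, the spins on different domains are independent and have mean zero. This gives the bound on correlations.

(b) In a good block B_x, neither sign crosses x+[−2ℓ,2ℓ]×[0,ℓ] the short way by nearest-neighbor steps. By planar duality, both signs cross it the long way when diagonal steps are allowed. The same holds for x+[0,ℓ]×[−2ℓ,2ℓ].

Where a horizontal and a vertical crossing of the same sign meet, they share a site or contain adjacent sites. All bonds in good blocks are open, including the diagonal ones. So along a chain of good blocks, the crossings of phase a belong to one open cluster. By (P2), any two blocks B and B′ of the array satisfy

$$
\sum_{x\in B,\;y\in B'}\mathbb E\langle\varphi^a_x\cdot\varphi^a_y\rangle\ge\tfrac12 .
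$$

All these correlations are nonnegative, and each site lies in at most 25 blocks. Summing over pairs of blocks bounds the squared order parameter from below by cℓ^{−4}, uniformly in L. ∎

The argument for (a) applies unchanged to the RFIM ground state on ℤ². For every W>0 and all |h|≤δ, the diameters of its plus and minus clusters have exponential tails. The zero-field geometric transition reported in Refs. [8,9] therefore does not occur in the infinite system.

## 5. DERIVATION OF THE CMR EFFECT

Let ∂A be the set of nearest-neighbor bonds with exactly one end in A. We use an estimate of Ding and Wirth [20, Sec. 2.4], which they trace to work of Leighton, Shor and Talagrand. There is an absolute constant C such that, for r>1 and u>0, with probability at least 1−2e^{−u²/2},

$$
\Big|\sum_{x\in A}\eta_x\Big|\le\big[C(\log r)^{3/4}+u\big]\,|\partial A|\qquad\text{for all }A\subset\Lambda_r .
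$$

They state it for connected sets, and the general case follows by summing over components.

*Proof of Theorem 2.* Take ℓ=⌈2600J/h_0⌉ and u=J/(4W). If c_0 and w_0 are small enough, the event

$$
\mathcal G=\Big\{W\big|\textstyle\sum_{x\in A}\eta_x\big|\le\tfrac J2|\partial A|\ \text{ for all }A\subset B^+\Big\}
$$

has probability at least 1−ε. We claim that on 𝒢, for h≥h_0, every J-optimal τ equals +1 throughout B. The argument compares volume with boundary, in the spirit of Ref. [6].

Center the block at the origin. Let M_r be the set of minus sites in Λ_r, and put v_r=|M_r|. For r<4ℓ, let b_r be the number of bonds from M_r to minus sites outside Λ_r. Then b_r≤v_{r+1}−v_r. Reversing M_r changes E_h by

$$
4Jb_r-2J|\partial M_r|-2hv_r-2W\sum_{x\in M_r}\eta_x\ \le\ 4Jb_r-J|\partial M_r|-2hv_r .
$$

By optimality, this change is at least −J. Also |∂M_r|≥4√v_r. So whenever v_r≥1,

$$
v_{r+1}\ge\Big(1+\frac h{2J}\Big)v_r+\frac34\sqrt{v_r}.
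$$

Suppose v_{2ℓ}≥1. The last term increases √v_r by at least 1/4 per step, so v_{3ℓ}≥ℓ²/16. The first term then gives

$$
v_{4\ell}\ge\Big(1+\frac{h\ell}{2J}\Big)\frac{\ell^2}{16}>81\ell^2\ge|B^+|,
$$

which is impossible. This proves the claim. Lemma 6 therefore applies with I=[h_0,∞), κ=J, and 𝒫 the property that τ=+1 on B.

(a) Order in phase 1 follows from (P2), as before. Phase 2 is confined to bad blocks, so its correlations decay exponentially by (P1). The case g≤−h_0 is the same with the phases exchanged.

(b) Here h=g+H/2≥h_0. Since H≥4h_0, at small T the proof of Lemma 6 also allows us to require that all ghost bonds of a good block are open. A good block is then fully magnetized. Hence 𝔼⟨e·φ^1_x⟩≥1−6ε≥0.9.

Associate with B_x the cell x+[0,ℓ)². A chain of good cells carries ℓ disjoint conducting paths. By (P3), with probability tending to one the square contains k≥(N−ℓ)/2 vertex-disjoint conducting crossings. Their total length is at most N². Rayleigh monotonicity and the Cauchy–Schwarz inequality give G_N≥k²/N², which exceeds 1/5 for large N. ∎

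## 6. ABSENCE OF A DIRECT FIRST-ORDER TRANSITION

Two further published results are needed.

**(4)** *Rounding* [4]. In two dimensions, for bounded finite-range interactions and independent Gaussian fields coupled to τ, the quenched free energy is differentiable in the uniform field g.

**(5)** *Non-coexistence* [21]. Consider a positively associated law on {±1}^{ℤ²} that is invariant under translations and axis reflections, and ergodic under each of the two coordinate translations. Then infinite plus and minus clusters cannot both occur with positive probability.

We combine these with monotonicity, along the lines of the RFIM uniqueness proof in Ref. [4]. Ref. [22] gives a recent application of that method to Widom–Rowlinson models.

*Proof of Theorem 3.* Put K=J−(ρ_1+ρ_2)/4≥0 and take e=+1. Given the other values of τ, the odds for τ_x=+1 against τ_x=−1 are

$$
\exp\Big[2\beta\Big(K\sum_{y\sim x}\tau_y+g'+W\eta_x\Big)\Big]\,
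\frac{\big\langle\cosh\beta(H+\rho_1\sum_{y\sim x}\varphi^1_y)\big\rangle_1}{\big\langle\cosh(\beta\rho_2\sum_{y\sim x}\varphi^2_y)\big\rangle_2}.
$$

Here g′=g−ρ_1+ρ_2, and ⟨·⟩_a is the Ising average on the sites of phase a with x removed. Each hyperbolic cosine expands into products of spins with nonnegative coefficients. By Griffiths' inequalities, its average increases when its phase is enlarged or when spins of that phase are frozen to +1. The odds are therefore increasing in τ, η and g.

Let ν^±_Λ be the law of τ in a box Λ when all outside sites have τ=±1 and s=+1. By the FKG and Holley inequalities, these laws are positively associated and increase with η and g. Moreover, the law in a larger such box or on the torus, conditioned on τ outside Λ, lies stochastically between ν^−_Λ and ν^+_Λ. In particular, the monotone limits ν^−≤ν^+ exist.

Set H=0. The finite-volume pressures are convex in g, so by (4) their derivatives converge to a common limit for both boundary conditions. Since ν^−_Λ≤ν^−≤ν^+≤ν^+_Λ, this gives 𝔼ν^+(τ_0)=𝔼ν^−(τ_0). Hence ν^+=ν^−=:ν almost surely.

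The averaged law 𝔼ν is invariant under the lattice symmetries. It is positively associated, by FKG for ν and Harris' inequality for η. It is also mixing. To see this, let f and f′ be nonnegative increasing local functions, supported in separated boxes Λ and Λ′. Then

$$
\mathbb E\nu(f)\,\mathbb E\nu(f')\le\mathbb E\nu(ff')\le\mathbb E\nu^+_\Lambda(f)\,\mathbb E\nu^+_{\Lambda'}(f').
$$

The two bounds approach each other as the supports separate and the boxes grow. By (5), at least one sign does not percolate.

Suppose that plus does not percolate. For H>0, the comparisons above bound the torus average ⟨φ^1_0⟩ by its value in Λ_r with plus boundary conditions. Let H↓0 at fixed r. At H=0, the conditional mean of φ^1_0 given τ vanishes unless a plus path joins the origin to the boundary. So for k≤r,

$$
m_1\le\mathbb E\nu^+_{\Lambda_r}(\text{a plus path joins }0\text{ to distance }k).
$$

Letting r→∞ and then k→∞ gives m_1=0. The same argument applies to the minus sign and m_2. Therefore m_1m_2=0.

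If ρ_1=ρ_2 and g=0, the averaged law is symmetric under τ→−τ, so neither sign percolates. Monotonicity in g completes the proof. ∎

## 7. LESSONS FOR THE CUPRATES

With n_1=2 and n_2=3, Eq. (1) is a classical model of a superconductor competing with an antiferromagnet. It is similar in spirit to the Landau–Ginzburg models simulated in Ref. [23]. The theorems support the following remarks, although their application to real materials is an extrapolation.

* A region without order between the two phases, as conjectured in Ref. [1], does not require strong disorder in a single layer.

* Cleaner samples may nevertheless appear to have a direct transition. By Theorem 2, the intermediate phase has width at most 2J exp[−c_0(J/W)^{4/3}]. Such a rapid decrease would resemble a threshold in a simulation or an experiment.

* The nature of the intermediate phase depends on short-distance details. The same ground-state domains carry neither order when the stiffness is restricted to nearest neighbors, and both orders once it reaches across diagonal contacts. The topological obstruction noted in Ref. [12] is proved in the setting of Theorem 3, but any diagonal stiffness in both phases removes it at low enough temperature.

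* Simultaneous long-range order of both kinds therefore does not imply a tetracritical clean limit, the alternative raised in Ref. [1]. Weak disorder can produce it from a first-order transition between phases that never share a site.

## 8. CONCLUSIONS

For the models of Eq. (1), every nonzero disorder strength replaces the low-temperature first-order transition by an intermediate phase. When that phase is insulating and the disorder is weak, a field smaller than any power of W/J makes it metallic.

Some questions remain open. The proofs treat Gaussian disorder and order parameters that are unfrustrated within each phase, so they do not cover the frustrated J₁–J₂–J₄ Hamiltonian simulated in Refs. [1,2]. No explicit lower bound on δ is given. At intermediate temperatures, Theorem 3 excludes a first-order boundary and an overlap of the two orders, but it does not exclude a direct continuous transition.
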